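\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\rch}{\mathrm{rch}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{f_{\min}}
\newcommand{\fM}{f_{\max}}
\newcommand{\td}{\tau_\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Minimax Risk of Manifold and Boundary Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
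\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the minimax Hausdorff risk of estimating a $d$-dimensional $\mathcal C^2$ submanifold $M\subset\R^D$ and its boundary from $n$ samples. Suppose that $M$ and $\partial M$ have reach at least $\tau$ and $\td$, and that the density is at least $\fm$. For $d\ge2$ and $\partial M\neq\emptyset$, both risks are equivalent to
\[
\frac{\Lambda_{d-1}}2\Big(\frac1{\td}+\frac1{\tau\vee\td}\Big)^{\frac{d-1}{d+1}}\Big(\frac{d-1}{d+1}\,\frac{\log n}{n\fm}\Big)^{\frac2{d+1}},
\]
where $\Lambda_{d-1}$ is the value of an explicit convex extremal problem. For $\partial M=\emptyset$, the risk is equivalent to $(4\tau)^{-1}(\log n/(\omega_d\fm n))^{2/d}$, where $\omega_d$ is the volume of the unit ball. We also find the minimax rates, logarithms included, when $M$ and $\partial M$ have arbitrary smoothness orders $\alpha,\beta\ge2$. None of these results depends on the codimension, once it is positive.
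\end{abstract}

\section{Introduction}

Geometric inference describes high-dimensional data through the shape of the set on which they lie. Its most basic task is to recover the support $M\subset\R^D$ of a distribution from a sample $X_1,\dots,X_n$, when $M$ is a submanifold of dimension $d\le D$. The error is usually measured in Hausdorff distance, which in turn controls many other geometric and topological estimators.

\subsection{Support estimation}

\subsubsection*{Overview}

The sharpest known results concern two special cases.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item \emph{Full-dimensional domains.} Smooth convex bodies, and domains with a rolling ball condition, can be estimated at rate $(\log n/n)^{2/(d+1)}$ \cite{DW,RC}. For convex bodies the logarithm is necessary \cite{Brunel}. For smooth convex sets in the plane, Korostelev and Tsybakov \cite{KT94} obtained lower and upper bounds on the asymptotic constant with a ratio of about $0.96$. An exact constant is known for planar monotone boundaries \cite{KST}. Rates for H\"older boundaries in full dimension are treated in \cite{KT93,MT}.
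\item \emph{Manifolds without boundary.} The minimax rate is $(\log n/n)^{2/d}$ \cite{GPVW,KZ}. Divol \cite{Divol} bounds the risk by an absolute multiple of $\tau^{-1}(\log n/(\omega_d\fm n))^{2/d}$. For $\mathcal C^k$ manifolds, local polynomials achieve $(\log n/n)^{k/d}$ \cite{AL}.
\end{enumerate}

\subsubsection*{Background}

Aamari, Aaron and Levrard \cite{AAL} introduced a model containing both cases, and theirs are the best bounds we know for it. When $\partial M\ne\emptyset$, they place the minimax risk for $M$ between
\begin{equation}\label{eq:old}
c_d\,\td\Big(\frac1{\fm\td^dn}\Big)^{\frac2{d+1}}
\quad\text{and}\quad
C_d\,(\tau\wedge\td)\Big(\frac{\fM^5}{\fm^5}\,\frac{\log n}{\fm(\tau\wedge\td)^dn}\Big)^{\frac2{d+1}},
\end{equation}
and they prove similar bounds for $\partial M$. The two sides differ by a logarithm, by a power of $\fM/\fm$, and by a power of $\td/\tau$ when $\tau<\td$. They ask whether their tradeoff between the two reaches is sharp, and they leave smoother models open.

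\subsection{Contribution}

We replace \eqref{eq:old} by an asymptotic equality, in the same model and for all $2\le d\le D$ (Theorems~\ref{thm:up} and~\ref{thm:low}). It shows that the tradeoff in \eqref{eq:old} is not sharp: the reach of $M$ changes the risk by a factor of at most $2^{(d-1)/(d+1)}$. It also shows that $\fM$ plays no role. To our knowledge, the exact constant is new even for planar convex sets.

We obtain the exact risk for manifolds without boundary as well (Theorem~\ref{thm:closed}). Theorem~\ref{thm:smooth} gives the minimax rates in smoother models, and Proposition~\ref{prop:curves} removes the logarithm for open curves.

The link between exact sup-norm risks and optimal recovery comes from nonparametric regression \cite{Kor,Donoho}. Lower bounds built on many small bumps, some of which receive no data, are classical \cite{KT93,KZ}. Here the extremal perturbation of the boundary may change sign, and each sign has its own volume budget. Allowing this is what makes the two bounds meet.

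\subsection{Outline}

Section~\ref{sec:frame} sets up the models. The results are stated in Section~\ref{sec:main} and discussed in Section~\ref{sec:concl}. Section~\ref{sec:proofs} constructs and analyses the estimators. The appendices contain the geometric lemmas, the extremal problems and the lower bounds.

\section{Framework}\label{sec:frame}

We write $\B(x,r)$ for closed balls and $\B_K=\B(0,K)$. The unit ball of $\R^k$ has volume $\omega_k$, and the unit $k$-sphere has area $\sigma_k$. For a linear subspace $T$, the projections onto $T$ and $T^\perp$ are $\pi_T$ and $\pi_T^\perp$, and $\angle(T,T')=\|\pi_T-\pi_{T'}\|_{\rm op}$. The Hausdorff distance is $\dH$ and the Hausdorff measure is $\cH^d$.

\subsection{Geometric setting}

Let $M$ be a $\mathcal C^2$ submanifold with possibly empty boundary. For $p\in\partial M$, let $\eta_p$ be the outward unit vector of $T_pM$ orthogonal to $T_p\partial M$.

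The reach $\rch(S)$ of a closed set $S$ is the largest $t$ such that all points at distance less than $t$ from $S$ have a unique nearest point in $S$. Federer's criterion \cite[Theorem~4.18]{Fed} states that $\rch(S)\ge t$ if and only if, for all $x,x'\in S$, the vector $x'-x$ is within $|x'-x|^2/(2t)$ of the tangent cone of $S$ at $x$. In particular, for $S\in\{M,\partial M\}$,
\begin{equation}\label{eq:fed}
\dd(x'-x,T_xS)\le\frac{|x'-x|^2}{2\,\rch(S)}\quad(x,x'\in S),\qquad
\ip{x-p}{\eta_p}\le\frac{|x-p|^2}{2\,\rch(M)}\quad(x\in M,\ p\in\partial M).
\end{equation}
We use two further facts from \cite[Lemma~A.1, Propositions~A.2 and~A.3]{AAL}. Points of $M$ at distance $r\le\rch(M)$ are at geodesic distance at most $2r$. Moreover,
\begin{equation}\label{eq:lip}
x\mapsto\pi_{T_xM},\qquad p\mapsto\pi_{T_p\partial M},\qquad p\mapsto\eta_p\qquad\text{are Lipschitz,}
\end{equation}
with a constant depending only on a lower bound for the two reaches.

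\subsection{Geometric assumptions and statistical model}

\begin{definition}[The model of \cite{AAL}]
Fix $\tau,\td\in(0,\infty]$, $\fm\in(0,\infty)$ and $\fM\in[\fm,\infty]$. Let $\cM$ be the set of compact connected $d$-dimensional $\mathcal C^2$ submanifolds $M\subset\R^D$ with
\[
\rch(M)\ge\tau,\qquad\rch(\partial M)\ge\td,\qquad\cH^d(M)\le1/\fm .
\]
Let $\cP$ be the set of distributions whose support $M$ belongs to $\cM$ and whose $\cH^d$-density on $M$ takes values in $[\fm,\fM]$. We split $\cP$ into $\cP_\partial$, where $\partial M\neq\emptyset$, and $\cP_\emptyset$, where $\partial M=\emptyset$.
\end{definition}

The volume bound follows from the density bound, so it is not an extra assumption. For $\mathcal Q\subset\cP$, the minimax risks are
\[
R_n(\mathcal Q)=\inf_{\hat M}\sup_{P\in\mathcal Q}\E\,\dH(M,\hat M),\qquad
R_n^\partial(\mathcal Q)=\inf_{\hat B}\sup_{P\in\mathcal Q}\E\,\dH(\partial M,\hat B),
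\]
where the infima are over compact-valued estimators based on $n$ i.i.d.\ points.

\begin{definition}[Smoother models]\label{def:smooth}
Let $\alpha\ge2$ and $L>0$. A submanifold $S$ is \emph{$(\alpha,L)$-smooth} if for each $p\in S$, with $T=T_pS$, there is a polynomial map $Q:T\to T^\perp$ of degree less than $\alpha$ such that $Q(0)=0$, $dQ(0)=0$, all derivatives of $Q$ at $0$ have norm at most $L$, and
\[
|\pi_T^\perp(x-p)-Q(\pi_T(x-p))|\le L|x-p|^\alpha\qquad\text{for all }x\in S\cap\B(p,1/L).
\]
The classes $\cM^{\alpha,\beta}$, $\cP^{\alpha,\beta}$ and $\cP^{\alpha,\beta}_\partial$ are obtained by also requiring that $M$ be $(\alpha,L)$-smooth and $\partial M$ be $(\beta,L)$-smooth.
\end{definition}

By \eqref{eq:fed}, $\cM^{2,2}=\cM$ as soon as $2L(\tau\wedge\td)\ge1$.

\begin{remark}[Change of plane]\label{rem:plane}
Up to constants, the plane $T$ does not matter in this definition. Let $T'$ make an angle at most $1/2$ with the tangent plane at $0$ of a polynomial graph with bounded coefficients. By the inverse function theorem, in a neighbourhood of $0$ of fixed size this graph is also the graph over $T'$ of a smooth map with bounded derivatives. Its Taylor polynomial gives an approximation of order $\alpha$ over $T'$, with bounded coefficients. In particular, manifolds with uniformly $\mathcal C^\alpha$ graph charts are $(\alpha,L)$-smooth for large $L$.
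\end{remark}

The constants $c,C$, the $o(1)$ terms and the phrase ``$n$ large'' may depend on the parameters of the model, but never on $D$ or $P$.

\section{Main results}\label{sec:main}

\subsection{Estimation with boundary}

For $d\ge2$ and $\td<\infty$, set
\[
m=d-1,\qquad\kappa_+=\frac1{\td},\qquad\kappa_-=\frac1{\tau\vee\td},\qquad\kappa=\kappa_++\kappa_- .
\]

\subsubsection*{Intuition}

Locally, $M$ is the subgraph of a function of $m$ variables whose Hessian lies roughly between $-\kappa_+$ and $\kappa_-$. The difference $u$ of two such functions therefore has Hessian bounded by $\kappa$. There are about $n^{m/(m+2)}$ independent locations along the boundary, so the largest regions left empty there have volume about $V=\frac m{m+2}\frac{\log n}{n\fm}$. Two candidates can be confused when $\int u_+$ and $\int u_-$ are both at most $V$, and the best estimator lies halfway between them. This suggests the following definition.

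\begin{definition}[Extremal constant]
\[
\Lambda_m=\sup\Big\{u(0)\ :\ u\in\mathcal C^1(\R^m),\ \nabla u\text{ is $1$-Lipschitz},\ \int u_+\le1,\ \int u_-\le1\Big\}.
\]
\end{definition}

Averaging over rotations reduces this to a convex problem in one variable. Appendix~\ref{app:ext} shows that
\begin{equation}\label{eq:Lambda}
\frac14\Big(\frac{(m+1)(m+2)}{\omega_m}\Big)^{\frac2{m+2}}\le\Lambda_m\le\frac12\Big(\frac{m+2}{\omega_m}\Big)^{\frac2{m+2}},
\qquad0.6546<\Lambda_1<0.6552 .
\end{equation}
Define
\[
\psi_n=\frac{\Lambda_{d-1}}2\,\kappa^{\frac{d-1}{d+1}}\Big(\frac{d-1}{d+1}\,\frac{\log n}{n\fm}\Big)^{\frac2{d+1}} .
\]

\begin{theorem}[Upper bound]\label{thm:up}
Let $2\le d\le D$ and $\td<\infty$. There are estimators $\hat M$ and $\hat B$ such that
\[
\sup_{P\in\cP_\partial}\E\big[\dH(M,\hat M)\vee\dH(\partial M,\hat B)\big]\le(1+o(1))\,\psi_n .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:low}
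Let $2\le d\le D$ and $\omega_d\fm\td^d<1$. Let $\mathcal Q\subset\cP_\partial$ consist of the uniform distributions on domains of volume $1/\fm$ in a fixed $d$-plane. Then $R_n(\mathcal Q)$ and $R_n^\partial(\mathcal Q)$ are at least $(1-o(1))\psi_n$. Consequently,
\[
R_n(\cP_\partial)\sim R^\partial_n(\cP_\partial)\sim\psi_n .
\]
\end{theorem}

Thus the curvature of $M$ and a non-uniform density cost nothing at first order. The risk is the same for all $\tau\le\td$. Knowing that $M$ is convex ($\tau=\infty$) divides it by exactly $2^{(d-1)/(d+1)}$.

The condition of Theorem~\ref{thm:low} excludes only the borderline case of equality, because $\cP_\partial$ is empty when $\omega_d\fm\td^d>1$ (Lemma~\ref{lem:vol}).

\subsection{Estimation without boundary}

\begin{theorem}[Exact risk]\label{thm:closed}
Let $1\le d<D$, $\fm<\fM$ and $\sigma_d\fm\tau^d<1$. Then
\[
R_n(\cP_\emptyset)\sim\frac1{4\tau}\Big(\frac{\log n}{\omega_d\fm n}\Big)^{\frac2d}.
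\]
For $d\ge2$, a single estimator $\hat M$ attains both this bound and that of Theorem~\ref{thm:up}.
\end{theorem}

Here too the volume condition is essentially necessary, since a closed $d$-manifold of reach $\tau$ has volume at least $\sigma_d\tau^d$ (\cite{Alm}; see \cite[(2.1)]{Divol}).

\subsection{Smoother models and curves}

\begin{theorem}[Rates for all smoothness orders]\label{thm:smooth}
Let $2\le d\le D$, $\alpha,\beta\ge2$, $\tau<\infty$, $\fm<\fM$ and $\omega_d\fm\td^d<1$. For $L$ large enough,
\[
R_n^\partial(\cP_\partial^{\alpha,\beta})\asymp\Big(\frac{\log n}n\Big)^{\frac\beta{d-1+\beta}},\qquad
R_n(\cP_\partial^{\alpha,\beta})\asymp\Big(\frac{\log n}n\Big)^{\frac\beta{d-1+\beta}}+\mathbf 1_{d<D}\Big(\frac{\log n}n\Big)^{\frac\alpha d}.
\]
The upper bounds hold for every $L$. They are attained by an estimator which, with high probability, belongs to $\cM^{\alpha,\beta}$. Its risk is $O((\log n/n)^{\alpha/d})$ when $\partial M=\emptyset$.
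\end{theorem}

The rate for $\partial M$ does not depend on $\alpha$. It is also the rate for $M$ whenever $\alpha\ge\beta\wedge d$.

\begin{proposition}[Open curves]\label{prop:curves}
Let $d=1$ and $2\fm\td\le1$. Then both $n\fm R_n(\cP_\partial)$ and $n\fm R_n^\partial(\cP_\partial)$ lie between $1/(2e)-o(1)$ and $3/2+o(1)$.
\end{proposition}

\section{Conclusion and further perspectives}\label{sec:concl}

The first-order minimax risk in the model of \cite{AAL} is now determined, except for open curves. For open curves and for the smoother models we obtain the order but not the constant. We do not have a closed form for $\Lambda_m$.

The limits are taken with the parameters fixed. In particular, the sample size at which the boundary term takes over depends on $\tau$.

Our estimators use the parameters of the model and search over a large family of manifolds. Unlike those of \cite{AAL}, they are not meant to be computed. It remains to attain the same constants efficiently, and to handle noise.

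\section{Proofs of the upper bounds}\label{sec:proofs}

We first build a pilot estimator with the optimal rate. We then refine it, using fresh data, in windows where the problem is one of function estimation.

\subsection{The pilot estimator and the upper bounds in Theorem~\ref{thm:smooth}}\label{sec:pilot}

Assume that $d\ge2$ or $\td=\infty$. In the second case all boundaries are empty and the statements about them are void. For a large constant $A$, set
\[
\eps=(A\log n/n)^{1/d},\qquad h=(A\log n/n)^{1/(d-1+\beta)},\qquad\zeta=\eps^\alpha\wedge h^\beta .
\]

\begin{definition}[Fitting manifolds]
A manifold $M'$ \emph{fits} the sample if
\begin{enumerate}[label=(\alph*),nosep]
\item every $X_i$ is within $\zeta$ of $M'$;
\item every point of $M'$ is within $\eps$ of some $X_i$;
\item every $p\in\partial M'$ is within $h$ of some $X_i$ such that $\dd(X_i,\partial M')\le h^\beta$.
\end{enumerate}
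Fix a $\dH$-dense sequence in $\cM^{\alpha,\beta}$. The \emph{pilot} $\tilde M$ is its first term that fits.
\end{definition}

The pilot is measurable and takes countably many values. Whenever an estimator below is undefined or empty, we replace it by $\{X_1\}$.

\begin{lemma}\label{lem:fit}
For $A$ and $n$ large, with probability at least $1-n^{-\alpha}$, every $M'\in\cM$ with $\dH(M,M')\le\zeta/14$ fits the sample.
\end{lemma}

\begin{proof}
Take an $\eps/4$-net of $M$ and an $h/4$-net of $\partial M$, with at most $Cn$ points in all. Around them, consider respectively the sets $\B(x,\eps/4)$ and $\{x\in\B(p,h/4):\dd(x,\partial M)\le h^\beta/4\}$. By \eqref{eq:vol}, each has $P$-mass at least $cA\log n/n$. So all of them contain a sample point, except with probability $Cn^{1-cA}$. In that case $M$ satisfies (a)--(c) with all distances halved. Finally, $\dH(\partial M,\partial M')\le\zeta/2$ by Lemma~\ref{lem:stab}.
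\end{proof}

\begin{proposition}[Comparison]\label{prop:comp}
Let $n$ be large, and let $M_1,M_2\in\cM^{\alpha,\beta}$ fit the same sample.
\begin{enumerate}[label=(\roman*),nosep]
\item Either both boundaries are empty, or $\dH(\partial M_1,\partial M_2)\le Ch^\beta$.
\item Every $x\in M_1$ satisfies $\dd(x,M_2)\le C\eps^\alpha\mathbf 1_{d<D}$ or $\dd(x,\partial M_1)\le Ch^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (a) and (b), $\dH(M_1,M_2)\le2\eps$. So Lemma~\ref{lem:stab} applies. The boundaries are both empty or both non-empty, and tangent spaces and outward vectors at points $o(1)$ apart differ by $o(1)$. Let $K$ be the constant of Lemma~\ref{lem:poly}.

(i) Fix $p\in\partial M_1$. Describe both manifolds by Lemma~\ref{lem:chart}(iii), in the coordinates $(y,t)$ attached to $p$, $T_pM_1$ and $\eta_p$. Let $b_k(y)$ be the point of $\partial M_k$ above $y$, and $g_k(y)$ its $t$-coordinate. By Remark~\ref{rem:plane}, on $\{|y|\le4Kh\}$ the maps $b_k$, and hence $g_k$, are within $Ch^\beta$ of polynomials of degree less than $\beta$.

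Let $|y_0|\le2Kh$. By (c), some sample point is within $h$ of $b_1(y_0)$ and within $h^\beta$ of a point $b_1(y)$, where $|y-y_0|\le2h$. By (a), some $x\in M_2$ satisfies $|x-b_1(y)|\le2h^\beta$. Since $x$ lies under the graph of $g_2$, we get $g_1(y)-g_2(y)\le3h^\beta$.

The same holds with the indices exchanged. Lemma~\ref{lem:poly}, applied to the polynomial approximating $g_1-g_2$, gives $|g_1-g_2|\le Ch^\beta$ on $\{|y|\le4Kh\}$.

For $x$ and $y$ as above, the coordinates of $x$ and $b_2(y)$ thus differ by at most $Ch^\beta$. Lemma~\ref{lem:chart}(i) then gives $|b_1(y)-b_2(y)|\le Ch^\beta$. Such points $y$ exist within $2h$ of every $y_0$. Applying Lemma~\ref{lem:poly} to $\ip{b_1-b_2}e$ for every unit vector $e$ yields $|p-b_2(0)|\le Ch^\beta$. We conclude by symmetry.

(ii) Let $x'$ be a nearest point of $x$ in $M_2$, so that $|x-x'|\le2\eps$. Put $T=T_{x'}M_2$.

Suppose first that $x'\notin\partial M_2$. Then $x-x'\perp T$, and $x=x'$ if $d=D$. By Lemma~\ref{lem:chart}(iv) and (ii), the set $\pi_T(M_2\cap\B(x',10K\eps)-x')$ contains a ball $U$ of radius $K\eps$. Remark~\ref{rem:plane}, used at $x$ and at $x'$, provides polynomials $Q_1,Q_2:T\to T^\perp$ with bounded coefficients, such that $Q_1(0)=x-x'$, $Q_2(0)=0$ and
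\[
|\pi_T^\perp(x''-x')-Q_k(\pi_T(x''-x'))|\le C\eps^\alpha\qquad\text{for }x''\in M_k\cap\B(x',12K\eps).
\]
By (b), each point of $U$ is within $\eps$ of some $z=\pi_T(X_i-x')$ with $X_i\in\B(x',11K\eps)$. By (a), $X_i$ is within $\eps^\alpha$ of both manifolds, so $|Q_1(z)-Q_2(z)|\le C\eps^\alpha$. Lemma~\ref{lem:poly} gives $|x-x'|=|Q_1(0)-Q_2(0)|\le C\eps^\alpha$.

Suppose now that $x'\in\partial M_2$. Then $x-x'=\lambda\eta_{x'}+v$ with $\lambda\ge0$ and $v\perp T$. By (i), there is $p\in\partial M_1$ with $|p-x'|\le Ch^\beta$. Replace $x'$, $\eta_{x'}$ and $T$ by $p$, $\eta_p$ and $T_pM_1$, and use the two inequalities \eqref{eq:fed} for $M_1$. This bounds both $\lambda$ and $|v|$ by $o(1)|x-p|+Ch^\beta$. Hence $|x-p|\le o(1)|x-p|+Ch^\beta$, and so $|x-p|\le Ch^\beta$.
\end{proof}

On the event of Lemma~\ref{lem:fit}, the pilot exists and both $M$ and $\tilde M$ fit. Therefore
\[
\dH(M,\tilde M)\le C\big(\eps^\alpha\mathbf 1_{d<D}+h^\beta\mathbf 1_{\partial M\ne\emptyset}\big),
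\]
and $\dH(\partial M,\partial\tilde M)\le Ch^\beta$ if $\partial M\neq\emptyset$. Off this event the errors are at most $C$, since $\operatorname{diam}M\le C$ and a fitting manifold is within $\eps$ of the sample. This proves the upper bounds in Theorem~\ref{thm:smooth}.\qed

\subsection{Proof of Theorem~\ref{thm:up}}\label{sec:up}

Fix $\xi\in(0,1/10)$, on which constants may now depend. Set
\[
s=\Big(\frac m{m+2}\,\frac{\log n}{n\fm}\Big)^{\frac1{m+2}},\qquad\text{so that}\quad\psi_n=\tfrac12\Lambda_m\kappa^{\frac m{m+2}}s^2 .
\]
Compute the pilot with $\alpha=\beta=2$ from the first $\lceil\xi n\rceil$ points. At least $(1-2\xi)n$ points remain, and we call them \emph{fresh}.

We have $h^2\le Cs^2$ and $\eps^2=o(s^2)$. By Section~\ref{sec:pilot}, there is an event $E$ of probability at least $1-Cn^{-2}$, depending only on the first points, on which:
\begin{enumerate}[label=(E\arabic*),nosep]
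\item $\dH(\partial M,\partial\tilde M)\le C_1s^2$;
\item a point of either manifold at distance at least $C_1s^2$ from its own boundary is within $o(s^2)$ of the other manifold.
\end{enumerate}
In particular $\dH(M,\tilde M)\le Cs^2$. We condition on the first points and work on $E$.

\paragraph{Step 1: windows.}
Take an $s$-net $q_1,\dots,q_N$ of $\partial\tilde M$ with $N\le Cs^{-m}\le Cn^{m/(m+2)}$. Let $T_j$ and $\nu_j$ be the tangent space and outward vector of $\tilde M$ at $q_j$. Use the coordinates $(y,t)\in\R^m\times\R$ given by $\pi_{T_j}(x-q_j)=y+t\nu_j$.

By Lemma~\ref{lem:stab}, $T_j$ and $\nu_j$ are within $Cs$ of the corresponding objects for $M$, at a point of $\partial M$ within $C_1s^2$ of $q_j$. By Lemma~\ref{lem:chart}(iii), $M$ is described near $q_j$ by $t\le g_j(y)$. For every fixed $K$ and large $n$, the function $G_j(y)=g_j(sy)/s^2$ belongs to
\[
\mathcal G=\{G\in\mathcal C^2(\B_K):\ |G(0)|\vee|\nabla G(0)|\le C_0,\ \ -\kappa_+-\xi\le\nabla^2G\le\kappa_-+\xi\},
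\]
where $C_0$ does not depend on $K$.

Differences of elements of $\mathcal G$ have $(\kappa+2\xi)$-Lipschitz gradients. By Lemma~\ref{lem:compact}(i), we can fix $K\ge2$ such that, for $G,G'\in\mathcal G$,
\begin{equation}\label{eq:H}
\int_{\B_K}(G-G')_\pm\le1+4\xi\quad\Longrightarrow\quad\sup_{\B_2}|G-G'|\le H:=\Lambda_m(\kappa+2\xi)^{\frac m{m+2}}(1+4\xi)^{\frac2{m+2}}+\xi .
\end{equation}
Let $\delta=\xi/(2\omega_mK^m)$, and let $\mathcal G_\delta\subset\mathcal G$ be a finite $\delta$-net for the sup-norm.

\paragraph{Step 2: local estimation.}
In window $j$, keep the fresh points of $\B(q_j,2Ks)$ whose coordinates $(y_i,t_i)$ satisfy $|y_i|\le Ks$.
\begin{itemize}[nosep]
\item Call $G\in\mathcal G_\delta$ \emph{feasible} if $t_i/s^2\le G(y_i/s)+\delta$ for all these points.
\item Call $G$ \emph{tight} if it is feasible and $\int_{\B_K}(G-G')_+\le1+4\xi$ for every feasible $G'$.
\end{itemize}
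Let $\hat G_j$ be the average of the pointwise maximum and minimum of the tight functions, or $0$ if there are none. Put $\hat g_j(y)=s^2\hat G_j(y/s)$.

Let $G_j^*\in\mathcal G_\delta$ be within $\delta$ of $G_j$. It is always feasible. If it is not tight, then some $G'\in\mathcal G_\delta$ with $\int(G^*_j-G')_+>1+4\xi$ is feasible. In that case the region
\[
\{(y,t):|y|\le Ks,\ G'(y/s)+\delta<t/s^2\le G_j(y/s)\}
\]
contains the coordinates of no fresh point. Its volume is at least $(1+3\xi)s^{m+2}$, by the choice of $\delta$. Projections do not increase volume, so the corresponding part of $M$ has $P$-mass at least $(1+3\xi)\frac m{m+2}\frac{\log n}n$. The probability that some $G^*_j$ is not tight is therefore at most
\[
N\,|\mathcal G_\delta|\,n^{-(1-2\xi)(1+3\xi)\frac m{m+2}}=o(1).
\]
Any two tight functions satisfy the hypothesis of \eqref{eq:H}. Hence, with probability $1-o(1)$,
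\begin{equation}\label{eq:local}
\Delta:=\max_j\sup_{|y|\le2s}|\hat g_j(y)-g_j(y)|\le(H/2+\xi)s^2 .
\end{equation}
In all cases $\Delta\le Cs^2$.

\paragraph{Step 3: return to $\R^D$.}
Let $\tilde b_j(y)$ be the point of $\partial\tilde M$ above $y$, and $\tilde g_j(y)$ its $t$-coordinate. The point
\[
F_j(y,t)=\tilde b_j(y)+(t-\tilde g_j(y))\nu_j
\]
has coordinates $(y,t)$. We claim that if $x\in M\cap\B(q_j,2Ks)$ has coordinates $(y,t)$ with $|y|\le2s$ and $t=O(s^2)$, then
\begin{equation}\label{eq:lift}
|x-F_j(y,t)|=o(s^2).
\end{equation}
Only the components in $T_j^\perp$ of $x$ and $\tilde b_j(y)$ need to be compared. The point $x_1\in M$ with coordinates $(y,g_j(y)-2C_1s^2)$ is at distance at least $C_1s^2$ from $\partial M$. By (E2), it is within $o(s^2)$ of some $\tilde x_1\in\tilde M$. The pairs $(x,x_1)$ in $M$ and $(\tilde x_1,\tilde b_j(y))$ in $\tilde M$ have coordinates $O(s^2)$ apart. By Lemma~\ref{lem:chart}(i), within each pair the components in $T_j^\perp$ differ by $O(s^3)$. This proves \eqref{eq:lift}.

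With $C_2=6C_1+\sup_{G\in\mathcal G}\sup_{\B_2}|G|$, define
\begin{align*}
\hat B&=\bigcup_j\{F_j(y,\hat g_j(y)):|y|\le2s\},\\
\hat M&=\{x\in\tilde M:\dd(x,\partial\tilde M)\ge C_1s^2\}\cup\bigcup_j\{F_j(y,t):|y|\le2s,\ -C_2s^2\le t\le\hat g_j(y)\}.
\end{align*}
Every point of $\partial M$ is within $2s$ of some $q_j$. So \eqref{eq:lift} gives $\dH(\partial M,\hat B)\le\Delta+o(s^2)$.

The same bound holds for $\dH(M,\hat M)$, as the following four cases show.
\begin{itemize}[nosep]
\item The first part of $\hat M$ is within $o(s^2)$ of $M$, by (E2).
\item A point $F_j(y,t)\in\hat M$ is within $\Delta+o(s^2)$ of the point of $M$ with coordinates $(y,t\wedge g_j(y))$.
\item A point $x\in M$ with $\dd(x,\partial M)\ge3C_1s^2$ is within $o(s^2)$ of the first part of $\hat M$, by (E1) and (E2).
\item Any other $x\in M$ has, in some window, coordinates with $|y|\le2s$ and $-C_2s^2\le t\le g_j(y)$. It is within $\Delta+o(s^2)$ of $F_j(y,t\wedge\hat g_j(y))\in\hat M$.
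\end{itemize}

Off $E$, both errors are at most $C$. By \eqref{eq:local}, the expected loss is at most $(H/2+\xi+o(1))s^2+Cn^{-2}$. As $\xi\to0$, $H$ tends to $\Lambda_m\kappa^{m/(m+2)}$. Letting $\xi=\xi_n$ tend to $0$ slowly enough proves the theorem.\qed

\subsection{The upper bound in Theorem~\ref{thm:closed}}

Now let $s=(\log n/(\omega_d\fm n))^{1/d}$. Split the sample as before, and take $\td=\infty$ if $d=1$. On $E$, the pilot has no boundary and $\dH(M,\tilde M)\le Cs^2$.

Take an $s$-net $q_1,\dots,q_N$ of $\tilde M$ with $N\le Cn$, and let $T_j=T_{q_j}\tilde M\cong\R^d$. By Lemmas~\ref{lem:stab} and~\ref{lem:chart}(ii), near $q_j$ the manifold $M$ is parametrized by
\[
z\mapsto q_j+sz+s^2\Phi_j(z),\qquad\Phi_j:\B_K\to T_j^\perp .
\]
For every unit $e\in T_j^\perp$, the function $\ip{\Phi_j}e$ belongs to the class $\mathcal V_K$ of Lemma~\ref{lem:compact}, with $\lambda=1/\tau+\xi$ and $C_0$ independent of $K$. Fix $K\geq2$ as in part (ii) of that lemma, with $V=1+3\xi$.

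The fresh points of $\B(q_j,2Ks)$ reveal the values $\Phi_j(z_i)$ at design points $z_i\in\B_K$. Call the design \emph{good} if the cubes of the grid $K^{-1}\mathbb Z^d$ that lie in $\B_K$ and contain no $z_i$ have total volume at most $(1+3\xi)\omega_d$. There are at most $C$ unions of such cubes. Each union of larger volume is empty with probability at most $n^{-(1-2\xi)(1+3\xi)}$. So all $N$ designs are good with probability $1-o(1)$.

For a good design and $z\in\B_2$, we use Smolyak's argument for the optimality of linear recovery (see \cite{MR}). The set $\mathcal V_K$ is convex, symmetric and compact for the sup-norm. The minimax theorem and Lemma~\ref{lem:compact}(ii) give
\[
\inf_{(a_i)}\max_{v\in\mathcal V_K}\Big|v(z)-\sum_ia_iv(z_i)\Big|=\max\{v(z):v\in\mathcal V_K,\ v(z_i)=0\ \forall i\}\le H':=\frac\lambda4(1+3\xi)^{\frac2d}+\xi .
\]
Take the first rational weights, in a fixed enumeration, for which the maximum on the left is less than $H'+\xi$. Set $\hat\Phi_j(z)=\sum_ia_i\Phi_j(z_i)$. The weights do not depend on $e$, so $|\hat\Phi_j(z)-\Phi_j(z)|\le H'+\xi$ in Euclidean norm, whatever the codimension.

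Let $\hat M$ consist of the points $q_j+sz+s^2\hat\Phi_j(z)$, for all $j$ and all $z$ in a finite $s^2$-net of $\B_2$. On $E$, if all designs are good, $\dH(M,\hat M)\le(H'+\xi)s^2+Cs^3$. If some design is not good, or if $\dH(\hat M,\tilde M)>1$, output $\tilde M$ instead. The error is then at most $Cs^2$ on $E$ and at most $C$ off $E$.

The risk is thus at most $(H'+\xi+o(1))s^2$, and $H'\to1/(4\tau)$ as $\xi\to0$. For $d\ge2$, we use this construction when $\partial\tilde M=\emptyset$ and that of Section~\ref{sec:up} otherwise. On $E$ the choice is correct, so the resulting estimator attains both bounds.\qed

\subsection{Proof of Proposition~\ref{prop:curves}}

Here $M$ is an arc of length at most $1/\fm$. For $\eps=C\log n/n$, with probability at least $1-n^{-2}$ every subarc of length $\eps$ contains a sample point. Following \cite{Divol}, let $\hat M$ be the union of the segments $[X_i,X_j]$ of length at most $\eps$. Let $\hat B$ be the set of $X_i$ such that $\ip{X_j-X_i}{X_k-X_i}\ge0$ for all $X_j,X_k\in\B(X_i,\eps)$.

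Two points of $M$ at distance at most $\eps$ bound a subarc of length at most $2\eps$, along which the tangent turns by $O(\eps)$. On the above event, $\hat B$ therefore consists of the two extreme sample points, and $\hat M$ is within $C\eps^2$ of the subarc between them.

The $P$-masses of the two remaining end pieces are distributed as two uniform spacings, whose maximum has mean $3/(2(n+1))$. This gives the upper bound.

For the lower bound, take the uniform law on a segment of length $1/\fm$, and its translate by $1/(n\fm)$ along the same line. Their total variation distance is $1/n$. Le Cam's two-point inequality bounds both risks below by $(1-1/n)^n/(2n\fm)$.\qed

\appendix

\section{Geometric properties of manifolds with boundary}

\begin{lemma}[Charts]\label{lem:chart}
There is $r_0>0$ with the following properties. Let $M\in\cM$, $S\in\{M,\partial M\}$, $p\in S$ and $r\le r_0$. Let $T$ be a subspace of dimension $\dim S$ with $\angle(T,T_pS)\le\theta\le r_0$. Write $\varrho=C(\theta+r)$, which is at most $1/10$.
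\begin{enumerate}[label=(\roman*)]
\item For $x,x'\in S\cap\B(p,4r)$, $|\pi_T^\perp(x-x')|\le\varrho|x-x'|$.
\item Suppose $\B(p,2r)\cap\partial S=\emptyset$. For $z\in T$ with $|z|\le r$, there is a unique $\phi(z)\in T^\perp$ with $p+z+\phi(z)\in S\cap\B(p,2r)$. The map $\phi$ is $\mathcal C^2$, with $\|d\phi\|\le\varrho$ and $|d^2\phi(v,v)|\le(1/\rch(S)+\varrho)|v|^2$.
\item Suppose $S=M$ and $p\in\partial M$, and let $\nu\in T$ be a unit vector with $|\nu-\eta_p|\le\theta$. Define coordinates by $\pi_T(x-p)=y+t\nu$, $y\perp\nu$. Inside the cylinder $\{|y|<r,|t|<r\}$, the images of $M\cap\B(p,4r)$ and $\partial M\cap\B(p,4r)$ are $\{t\le g(y)\}$ and $\{t=g(y)\}$. Here $g$ is $\mathcal C^2$, $g(0)=0$, $|\nabla g|\le\varrho$ and $-\kappa_+-\varrho\le\nabla^2g\le\kappa_-+\varrho$.
\item For every $x\in M$, some $x_1\in M\cap\B(x,r)$ satisfies $\dd(x_1,\partial M)\ge r/4$.
\end{enumerate}
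\end{lemma}

Moving the origin to a point close to $p$ only translates these coordinates.

\begin{proof}
(i) The vector $x'-x$ is within $C|x'-x|^2$ of $T_xS$ by \eqref{eq:fed}, and $\angle(T_xS,T)\le\theta+Cr$ by \eqref{eq:lip}.

(ii) By (i), the map $x\mapsto\pi_T(x-p)$ is injective on $S\cap\B(p,2r)$ and is a local diffeomorphism. It sends points with $|x-p|=2r$ outside $\B(0,r)$. Its image is therefore open and closed in $T\cap\B(0,r)$, and so covers it. The bound on $d\phi$ follows from (i).

Let $x'\to x$ in \eqref{eq:fed} along the graph, in direction $v$. The component of $d^2\phi(v,v)$ orthogonal to $T_xS$ then has norm at most $|v+d\phi(v)|^2/\rch(S)$. Since $d^2\phi(v,v)\in T^\perp$ and $\angle(T,T_xS)\le C(\theta+r)$, the second bound follows.

(iii) Apply (ii) to $\partial M$ and $T\cap\nu^\perp$, whose angle with $T_p\partial M$ is at most $3\theta$, decreasing $r_0$ if needed. Let $g=\ip\phi\nu$. This gives the graph, the bound on $\nabla g$, and $\|\nabla^2g\|\le1/\td+\varrho$.

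The second inequality in \eqref{eq:fed} gives, in the same way, $\ip{d^2\phi(v,v)}{\eta_x}\le|v+d\phi(v)|^2/\tau$. As $|\eta_x-\nu|\le C(\theta+r)$, we get $\nabla^2g\le1/\tau+\varrho$.

The graph cuts the cylinder into two connected open sets. In each, the image of $M\cap\B(p,4r)$ is open and closed, as in (ii). Near $p$ the projection is a diffeomorphism of manifolds with boundary, and $\ip{\eta_p}\nu>0$. Hence the lower set is covered and the upper one is not.

(iv) If $\dd(x,\partial M)\ge r/4$, take $x_1=x$. Otherwise use (iii) at the nearest boundary point $p$, with $T=T_pM$ and $\nu=\eta_p$, and take the point with coordinates $(0,-r/2)$.
\end{proof}

Projections do not increase volume. So (ii)--(iv) give, for $x\in M$, $p\in\partial M$ and $\delta\le r\le r_0$,
\begin{equation}\label{eq:vol}
\cH^d(M\cap\B(x,r))\ge cr^d,\qquad\cH^d\{x'\in M\cap\B(p,r):\dd(x',\partial M)\le\delta\}\ge cr^{d-1}\delta .
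\end{equation}
Since $\cH^d(M)\le1/\fm$, the manifold $M$ has $r$-nets of size $Cr^{-d}$. Being connected, it has diameter at most $C$. Its boundary is covered by $C$ graphs as in (ii), and so has $r$-nets of size $Cr^{-(d-1)}$.

\begin{lemma}[Stability]\label{lem:stab}
Let $M,M'\in\cM$ with $\dH(M,M')\le\delta\le c$. Either both boundaries are empty, or $\dH(\partial M,\partial M')\le7\delta$. Moreover, for $x\in M$, $x'\in M'$, $p\in\partial M$ and $p'\in\partial M'$,
\begin{align*}
\angle(T_xM,T_{x'}M')&\le C(\sqrt\delta+|x-x'|),\\
\angle(T_p\partial M,T_{p'}\partial M')+|\eta_p-\eta_{p'}|&\le C(\sqrt\delta+|p-p'|).
\end{align*}
\end{lemma}

\begin{proof}
Let $r=\sqrt\delta$. By Lemma~\ref{lem:chart}(iv), there is $x_1\in M\cap\B(x,Cr)$ at distance more than $2r$ from $\partial M$. For a unit $v\in T_{x_1}M$, Lemma~\ref{lem:chart}(ii) gives $x_2\in M$ with $|x_2-x_1-rv|\le Cr^2$. Take $x_1',x_2'\in M'$ within $\delta$ of $x_1,x_2$. By \eqref{eq:fed} for $M'$, $\dd(rv,T_{x'_1}M')\le Cr^2$. Thus $\angle(T_{x_1}M,T_{x_1'}M')\le Cr$, and \eqref{eq:lip} gives the first angle bound.

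Let $p\in\partial M$, and let $q\in M'$ be within $\delta$ of $p$. Suppose that $\B(q,6\delta)$ misses $\partial M'$. Lemma~\ref{lem:chart}(ii), with $T=T_pM$, gives $x'\in M'\cap\B(q,6\delta)$ with $\ip{x'-q}{\eta_p}=3\delta$. A point $x\in M$ within $\delta$ of $x'$ has $\ip{x-p}{\eta_p}\ge\delta$ and $|x-p|\le8\delta$. This contradicts \eqref{eq:fed}, so $\dd(p,\partial M')\le7\delta$.

The argument of the first paragraph now applies to the two boundaries. Since $\eta\eta^\top=\pi_{TM}-\pi_{T\partial M}$, it also gives the bound on $\eta_p-\eta_{p'}$, up to a sign.

To fix the sign, we may assume $|p-p'|\le7\delta$ by \eqref{eq:lip}. By Lemma~\ref{lem:chart}(iii), $M$, and hence $M'$, has a point within $Cr^2$ of $p-r\eta_p$. Then \eqref{eq:fed} at $p'$ gives $\ip{\eta_p}{\eta_{p'}}\ge-Cr$, which excludes the wrong sign.
\end{proof}

\begin{lemma}[Polynomials]\label{lem:poly}
For all $k,\ell$ there is $K\ge2$ with the following property. Let $Q$ be a real polynomial of degree at most $\ell$ on $\R^k$, and $U$ a ball of radius $K\rho$. Suppose that every point of $U$ is within $\rho$ of a point where $Q\le a$, and within $\rho$ of a point where $Q\ge-a$. Then $|Q|\le Ca$ on the concentric ball $20U$.
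\end{lemma}

\begin{proof}
By scaling and equivalence of norms, $\sup_{2U}|\nabla Q|\le C(K\rho)^{-1}\sup_U|Q|$ and $\sup_{20U}|Q|\le C\sup_U|Q|$. The first inequality gives $\sup_U|Q|\le a+(C/K)\sup_U|Q|$. Take $K\geq2C$.
\end{proof}

\begin{lemma}[Smallest volume]\label{lem:vol}
If $M\in\cM$, $d\geq 2$ and $\partial M\ne\emptyset$, then $\cH^d(M)\ge\omega_d\td^d$.
\end{lemma}

\begin{proof}
For $p\in\partial M$ and $0<r<\td$, consider the $(D-d)$-sphere $\{p+v:v\perp T_p\partial M,\ |v|=r\}$. Its points are at distance $r$ from $\partial M$ and project to $p$ \cite[Theorem~4.8(12)]{Fed}. For small $r$ it meets $M$ once, transversally. By homotopy invariance of intersection numbers modulo $2$, it meets $M$ for all $r<\td$.

So the projection onto $\partial M$ maps $\{x\in M:\dd(x,\partial M)=r\}$ onto $\partial M$. It is $(1-r/\td)^{-1}$-Lipschitz there \cite[Theorem~4.8(8)]{Fed}. The coarea inequality and the bound $\cH^{d-1}(\partial M)\ge\sigma_{d-1}\td^{d-1}$ of \cite{Alm} give
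\[
\cH^d(M)\ge\sigma_{d-1}\td^{d-1}\int_0^{\td}(1-r/\td)^{d-1}\,dr=\omega_d\td^d.\qedhere
\]
\end{proof}

\section{The extremal problems}\label{app:ext}

\paragraph{Proof of \eqref{eq:Lambda}.}
An admissible $u$ satisfies $u(y)+u(-y)\ge2u(0)-|y|^2$. If $u(0)>0$, this gives
\[
1\ge\int(u(0)-|y|^2/2)_+\,dy=\frac{\omega_m(2u(0))^{(m+2)/2}}{m+2},
\]
which is the upper bound. For the lower bound, use
\begin{equation}\label{eq:bump}
v_R(y)=\int_{|y|\wedge R}^R\min(r,R-r)\,dr .
\end{equation}
This function is non-negative and supported in $\B_R$, and its gradient is $1$-Lipschitz. It satisfies $v_R(0)=R^2/4$ and $\int v_R\le\omega_mR^{m+2}/((m+1)(m+2))$.

For $m=1$ the upper bound is less than $0.6552$. Let $a=(\sqrt5-1)/2$, and let $u$ be even with $u(0)=1$ and $u'(0)=0$. On $\R_+$, let $u''$ equal $-1,1,1,-1$ on consecutive intervals of lengths $\sqrt{1+a},\sqrt{1+a},\sqrt a,\sqrt a$, and $0$ afterwards. Then $u$ descends to $-a$ and returns to rest at $0$. One computes
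\[
\int u_+=\int u_-=2\big(1+2\sqrt2/3\big)a^{3/2}<1.8879 .
\]
Rescaling gives $\Lambda_1\ge1.8879^{-2/3}>0.6546$.\qed

\begin{lemma}[Smooth near-extremals]\label{lem:near}
For every $\xi>0$ there are smooth compactly supported functions $u$ on $\R^m$ and $v$ on $\R^d$, with Hessians of norm at most $1$, such that
\[
\int u_+=\int u_-\le1,\qquad u(0)\ge\Lambda_m-\xi,\qquad\operatorname{supp}v\subset\B_1,\qquad v(0)\ge1/4-\xi .
\]
\end{lemma}

\begin{proof}
For $v$, mollify $v_R$ with $R$ slightly less than $1$. For $u$, mollify a nearly optimal function, which does not increase $\int u_\pm$. The result is bounded by $\Lambda_m$, so its gradient is bounded too. Multiplying by a cutoff $\chi(\cdot/R)$ increases the Hessian bound by $O(1/R)$, and we correct this by dividing by $1+O(1/R)$. Finally, add a distant flat bump of the appropriate sign to make the two integrals equal.
\end{proof}

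\begin{lemma}[Localization]\label{lem:compact}
Fix $k\ge1$ and $C_0,\lambda,V,\xi>0$. Let $\mathcal V_K$ be the set of $\mathcal C^1$ functions on $\B_K\subset\R^k$ with $|v(0)|\vee|\nabla v(0)|\le C_0$ and $\lambda$-Lipschitz gradient. For large $K$, every $v\in\mathcal V_K$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\int_{\B_K}v_\pm\le V$, then $\sup_{\B_2}|v|\le\Lambda_k\lambda^{k/(k+2)}V^{2/(k+2)}+\xi$.
\item If the closed cubes of the grid $K^{-1}\mathbb Z^k$ that lie in $\B_K$ and contain no zero of $v$ have total volume at most $\omega_kV$, then $\sup_{\B_2}|v|\le\lambda V^{2/k}/4+\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $K\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a function $v$ on $\R^k$ with $\lambda$-Lipschitz gradient. It suffices to bound $\sup|v|$ by the stated quantities without the term $\xi$.

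(i) By Fatou's lemma, $\int v_\pm\le V$. The bound follows from the definition of $\Lambda_k$ by translation, scaling and a change of sign.

(ii) Every compact subset of $\{v\ne0\}$ is eventually covered by cubes of the kind described. So $\{v\neq0\}$ has volume at most $\omega_kR^k$, where $R=V^{1/k}$. The gradient vanishes almost everywhere on $\{v=0\}$. Hence every closed ball of radius $R$ contains a point where $v=0$ and $\nabla v=0$.

In particular $v$ is Lipschitz, so it tends to $0$ at infinity, and $|v|$ attains its maximum at a critical point. Join this point to a point where $v=0$ and $\nabla v=0$, by a segment of length $\ell\le R$. At abscissa $r$ on this segment, $|\nabla v|\le\lambda\min(r,\ell-r)$. Integrating gives $\max|v|\le\lambda R^2/4$.
\end{proof}

\section{Proofs of the minimax lower bounds}

\subsection{Main tools}

\begin{lemma}[Unobserved sites]\label{lem:bayes}
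For $w\in\{\pm1\}^N$, let $P_w=\mu+\sum_{j=1}^N\mu_{j,w_j}$ be probability measures. Assume that $\mu_{j,1}$ and $\mu_{j,-1}$ are non-negative measures of equal mass, at most $p$, and that $\mu\geq0$. Let $S_w$ be compact sets and $x_j$ points such that $x_j\in S_w$ when $w_j=1$, and $\dd(x_j,S_w)\ge2\rho$ when $w_j=-1$. If $N(1-p)^n\to\infty$, then
\[
\inf_{\hat S}\max_w\E_{P_w^n}\dH(S_w,\hat S)\ge(1-o(1))\rho .
\]
\end{lemma}

\begin{proof}
Let $w$ be uniform. Generate each observation by first drawing the label of its mixture component, which is independent of $w$. Let $W$ be the number of labels $j\geq1$ that are never drawn. Then $\E W\ge N(1-p)^n$. The indicators that make up $W$ are negatively correlated, so $\operatorname{Var}W\le\E W$. Hence $W\to\infty$ in probability.

Given the labels and the sample, the $W$ corresponding signs are independent and uniform. For each $j$, one of the two signs forces a loss of at least $\rho$: the sign $1$ if $\dd(x_j,\hat S)\ge\rho$, and the sign $-1$ otherwise. So the loss is less than $\rho$ with probability at most $\E2^{-W}\to0$.
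\end{proof}

We perturb the following bodies. Fix $k\ge2$, $\tau'>0$ and $0<\kappa_0<1/\tau'$, and put $\rho_0=1/\kappa_0-\tau'$. Let $\Omega\subset\R^k$ be the Minkowski sum of $\B(0,\tau')$ and the solid ellipsoid with semi-axes $(\sqrt{\rho_0b},\dots,\sqrt{\rho_0b},b)$.

This body is smooth and strictly convex. Near its upper pole it is $\{t\le g_0(y)\}$, with $\nabla g_0(0)=0$ and $\nabla^2g_0(0)=-\kappa_0I$. As $b$ ranges over $(0,\infty)$, its volume takes every value greater than that of $\B(0,\tau')$, and so does its surface area. Since $\B(x-\tau'\eta_x,\tau')\subset\Omega$ for $x\in\partial\Omega$,
\begin{equation}\label{eq:base}
-\frac{|x'-x|^2}{2\tau'}\le\ip{x'-x}{\eta_x}<0\qquad\text{for distinct }x,x'\in\partial\Omega .
\end{equation}

\begin{lemma}[Reach of perturbations]\label{lem:reach}
Let $a_+>1/\tau'$ and $0\le a_-\le a_+$, and fix a small $r>0$. Obtain $\Omega'$ by replacing $g_0$ with a smooth $g$ such that $g=g_0$ outside $\B_r$ and $-a_+\le\nabla^2g\le a_-$ on $\B_{2r}$. If $\|g-g_0\|_{\mathcal C^1}$ is small enough, then $\rch(\partial\Omega')\ge1/a_+$ and $\rch(\Omega')\ge1/a_-$.
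\end{lemma}

\begin{proof}
We claim that
\[
-\tfrac{a_+}2|x'-x|^2\le\ip{x'-x}{\eta_x}\le\tfrac{a_-}2|x'-x|^2\qquad\text{for }x,x'\in\partial\Omega' .
\]
If both points are on the graph over $\B_{2r}$, this is Taylor's formula. If neither is on the graph over $\B_r$, it follows from \eqref{eq:base}. The remaining pairs are at distance at least some $c(r)>0$. For them, \eqref{eq:base} gives both inequalities with a uniform margin, which survives a $\mathcal C^1$-small perturbation.

Federer's criterion now gives the reach of $\partial\Omega'$. Next, the set $\{x':\ip{x'-x}{\eta_x}>a_-|x'-x|^2/2\}$ is an open ball or half-space. It misses $\partial\Omega'$ and contains points outside $\Omega'$, so it misses $\Omega'$. Federer's criterion gives the reach of $\Omega'$.
\end{proof}

\subsection{Hypotheses with boundary}

We prove Theorem~\ref{thm:low}, and the boundary term in Theorem~\ref{thm:smooth}, with one construction. Let $\beta\ge2$, and let $\xi>0$ be small.

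Choose $\tau'\in(\td,3\td/2)$ with $\omega_d\fm\tau'^d<1$, and let $\kappa_0=(\kappa_+-\kappa_-)/2+\xi$. Take $\Omega\subset\R^d\times\{0\}$ of volume $1/\fm$. Fix $r$ such that $|\nabla g_0|\le\xi/2$ and $\|\nabla^2g_0+\kappa_0I\|\le\xi$ on $\B_{2r}$. With $\lambda=\kappa-4\xi$, define $h$ and $p$ by
\[
p=\fm\lambda h^{m+\beta}=(1-\xi)\frac m{m+\beta}\,\frac{\log n}n .
\]
Take $u$ from Lemma~\ref{lem:near}. Choose $N\ge ch^{-m}$ points $y_j$ such that the functions $u_j=u((\cdot-y_j)/h)$ have disjoint supports in $\B_r$. Let $\Omega_w$ be the perturbation of $\Omega$ given by
\[
g_w=g_0+\frac{\lambda h^\beta}2\sum_jw_ju_j .
\]
On $\B_{2r}$, the Hessian of $g_w$ is within $2\xi+\lambda/2=\kappa/2$ of $-\frac{\kappa_+-\kappa_-}2I$. It therefore lies between $-\kappa_+$ and $\kappa_-$. Also $\|g_w-g_0\|_{\mathcal C^1}\to0$. By Lemma~\ref{lem:reach}, $\Omega_w$ satisfies both reach constraints for large $n$. Since $\int u=0$, its volume is exactly $1/\fm$. So the uniform law $P_w$ on $\Omega_w$ belongs to $\mathcal Q$.

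Let $\mu$ be $\fm$ times Lebesgue measure on $\bigcap_w\Omega_w$. The rest of $P_w$ splits over the sites $j$. Site $j$ carries mass $\fm\lambda h^{m+\beta}\int u_\pm\le p$, which is the same for both signs. Moreover $N(1-p)^n\ge n^{\xi m/(m+\beta)-o(1)}\to\infty$.

Let $x_j=(y_j,g_0(y_j)+\lambda h^\beta u(0)/2)$. If $w_j=1$, then $x_j\in\partial\Omega_w$. If $w_j=-1$, then $x_j$ lies at height $\lambda h^\beta u(0)$ above a $\xi$-Lipschitz graph. Lemma~\ref{lem:bayes} applies both to $S_w=\Omega_w$ and to $S_w=\partial\Omega_w$, with
\[
\rho=\frac{\lambda h^\beta u(0)}{2\sqrt{1+\xi^2}}
=\frac{u(0)\,\lambda^{\frac m{m+\beta}}}{2\sqrt{1+\xi^2}}\Big((1-\xi)\frac m{m+\beta}\,\frac{\log n}{n\fm}\Big)^{\frac\beta{m+\beta}} .
\]
For $\beta=2$, letting $\xi\to0$ proves Theorem~\ref{thm:low}.

For general $\beta$, fix $\xi$. The sets $\Omega_w$ are flat, and the $\mathcal C^\beta$ norms of the $g_w$ are bounded uniformly in $n$ and $w$. By Remark~\ref{rem:plane}, $P_w\in\cP_\partial^{\alpha,\beta}$ for large $L$. This gives the term $(\log n/n)^{\beta/(d-1+\beta)}$ for both risks in Theorem~\ref{thm:smooth}.

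It remains to obtain the interior term when $d<D$. Choose $f'\in(\fm,\fM)$ with $\omega_df'\tau'^d<1$, and take $\Omega\subset\R^d$ of volume $1/f'$. Define $h$ by $p=f'\omega_dh^d=\log n/(2n)$. Take $N\ge ch^{-d}$ disjoint balls $\B(z_j,h)$ in the interior of $\Omega$. With $v$ from Lemma~\ref{lem:near}, let $M_w\subset\R^{d+1}$ be the graph over $\Omega$ of
\[
\tau^{-1}h^\alpha\sum_jw_jv((\cdot-z_j)/h).
\]
Its boundary is $\partial\Omega$. Since $\Omega$ is convex and the Hessian is at most $1/\tau$, Taylor's formula and Federer's criterion give $\rch(M_w)\ge\tau$.

Let $P_w$ be the image on $M_w$ of the uniform law on $\Omega$. Its density is $f'(1+o(1))$, so $P_w\in\cP^{\alpha,\beta}_\partial$ for large $L$ and $n$. Lemma~\ref{lem:bayes} applies with $\rho=ch^\alpha$, which completes the proof of Theorem~\ref{thm:smooth}.\qed

\subsection{Hypotheses without boundary}

Choose $\tau'>\tau$ and $f'\in(\fm,\fM)$ with $\sigma_df'\tau'^d<1$. For small $\xi$, take $\Omega\subset\R^{d+1}$ with $\kappa_0=\xi$ and surface area $1/f'$. Fix $r$ such that $|\nabla g_0|\le\xi/2$ and $\|\nabla^2g_0\|\le2\xi$ on $\B_{2r}$. Define $h$ and $p$ by
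\[
p=(1+\xi)f'\omega_dh^d=(1-\xi)\frac{\log n}n .
\]
Take $N\ge ch^{-d}$ disjoint balls $\B(y_j,h)\subset\B_r$. With $\lambda=1/\tau-2\xi$, let
\[
g_w=g_0+\lambda h^2\sum_jw_jv((\cdot-y_j)/h).
\]
Lemma~\ref{lem:reach}, with $a_\pm=1/\tau$, shows that $M_w=\partial\Omega_w$ has reach at least $\tau$ for large $n$.

Let $P_w$ be the image of the uniform law on $\partial\Omega$ under the vertical displacement onto $M_w$. Its density is $f'(1+o(1))$, so $P_w\in\cP_\emptyset$. The mass above $\B(y_j,h)$ does not depend on $w$ and is at most $p$. Moreover $N(1-p)^n\ge n^{\xi-o(1)}$.

Lemma~\ref{lem:bayes} applies with $x_j=(y_j,g_0(y_j)+\lambda h^2v(0))$ and $\rho=\lambda h^2v(0)/\sqrt{1+\xi^2}$. Letting $\xi\to0$ and then $f'\to\fm$ gives the lower bound in Theorem~\ref{thm:closed}.\qed

\begin{thebibliography}{99}\small
\bibitem{AAL} E.~Aamari, C.~Aaron and C.~Levrard. Minimax boundary estimation and estimation with boundary. arXiv:2108.03135, 2021.
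\bibitem{AL} E.~Aamari and C.~Levrard. Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Ann. Statist.} 47:177--204, 2019.
\bibitem{Alm} F.~Almgren. Optimal isoperimetric inequalities. \emph{Indiana Univ. Math. J.} 35:451--547, 1986.
\bibitem{Brunel} V.-E.~Brunel. Uniform behaviors of random polytopes under the Hausdorff metric. \emph{Bernoulli} 25, 2019. arXiv:1503.01504.
\bibitem{Divol} V.~Divol. Minimax adaptive estimation in manifold inference. \emph{Electron. J. Stat.} 15, 2021. arXiv:2001.04896.
\bibitem{Donoho} D.~L.~Donoho. Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. \emph{Probab. Theory Related Fields} 99:145--170, 1994.
\bibitem{DW} L.~D\"umbgen and G.~Walther. Rates of convergence for random approximations of convex sets. \emph{Adv. in Appl. Probab.} 28:384--393, 1996.
\bibitem{Fed} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93:418--491, 1959.
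\bibitem{GPVW} C.~R.~Genovese, M.~Perone-Pacifico, I.~Verdinelli and L.~Wasserman. Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.} 40:941--963, 2012.
\bibitem{KZ} A.~K.~H.~Kim and H.~H.~Zhou. Tight minimax rates for manifold estimation under Hausdorff loss. \emph{Electron. J. Stat.} 9:1562--1582, 2015.
\bibitem{Kor} A.~P.~Korostelev. An asymptotically minimax regression estimator in the uniform norm up to exact constant. \emph{Theory Probab. Appl.} 38:737--743, 1993.
\bibitem{KST} A.~P.~Korostelev, L.~Simar and A.~B.~Tsybakov. Efficient estimation of monotone boundaries. \emph{Ann. Statist.} 23:476--489, 1995.
\bibitem{KT93} A.~P.~Korostelev and A.~B.~Tsybakov. \emph{Minimax Theory of Image Reconstruction}. Lecture Notes in Statistics 82, Springer, 1993.
\bibitem{KT94} A.~P.~Korostelev and A.~B.~Tsybakov. Asymptotic efficiency in estimation of a convex set. \emph{Problemy Peredachi Informatsii} 30(4):33--44, 1994.
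\bibitem{MT} E.~Mammen and A.~B.~Tsybakov. Asymptotical minimax recovery of sets with smooth boundaries. \emph{Ann. Statist.} 23:502--524, 1995.
\bibitem{MR} C.~A.~Micchelli and T.~J.~Rivlin. A survey of optimal recovery. In \emph{Optimal Estimation in Approximation Theory}, 1--54, Plenum, 1977.
\bibitem{RC} A.~Rodr\'iguez Casal. Set estimation under convexity type assumptions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43:763--774, 2007.
\end{thebibliography}

\end{document}
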